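\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{outline}{Outline of the paper}
\newtheorem*{connot}{Conventions and Notation}

\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\newcommand{\Proj}{\mathsf{Proj}\text{-}}
\newcommand{\Inj}{\mathsf{Inj}\text{-}}
\newcommand{\uGproj}{\underline{\mathsf{Gproj}}\text{-}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathsf{b}}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
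\newcommand{\Kac}{\mathsf{K}_{\mathsf{ac}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lsg}{\mathbb{L}_{\mathsf{sg}}}
\newcommand{\Rsg}{\mathbb{R}_{\mathsf{sg}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\coind}{\mathsf{coind}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\pd}{\mathsf{pdim}}
\DeclareMathOperator{\fd}{\mathsf{fdim}}
\DeclareMathOperator{\id}{\mathsf{idim}}
\DeclareMathOperator{\silp}{\mathsf{silp}}
\DeclareMathOperator{\spli}{\mathsf{spli}}
\DeclareMathOperator{\cone}{\mathsf{cone}}

\begin{document}

\title[A short proof for cleft extensions]{A short proof of the comparison theorems for cleft extensions of rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cleft extensions, Singularity categories, Iwanaga-Gorenstein rings, Gorenstein projective modules, Homotopy categories of injectives.}
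\subjclass[2020]{16E35, 16E65, 16G50, 18G80}

\begin{abstract}
Kostas compared the Gorenstein projective modules, the singularity categories and the big singularity categories of two Noetherian rings related by a cleft extension with perfect and nilpotent kernel. We give a short proof of the two main theorems of that work. It rests on one lemma: every bounded complex over the larger ring is a finite extension of induced complexes. The comparison of Gorensteinness and both criteria for an equivalence are read off from this lemma, and the big singularity categories are reached from the small ones by compact generation.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Three nested triangulated categories record the singularities of a Noetherian ring $R$:
\[
\uGproj R\ \hookrightarrow\ \Dsg(R)\ \hookrightarrow\ \Kac(\Inj R).
\]
The middle one is the singularity category of Buchweitz \cite{buchweitz} and Orlov \cite{orlov}, the quotient of $\Db(\smod R)$ by the perfect complexes. It contains the stable category of finitely generated Gorenstein projective modules. In turn, it embeds in Krause's big singularity category \cite{krause}, the homotopy category of acyclic complexes of injective modules. Oppermann-Psaroudakis-Stai \cite{OPS} studied how these categories change along a ring homomorphism, and Kostas \cite{kostas} did so for cleft extensions.
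\[
* \ \ * \ \ *
\]

A ring $\Lambda$ is a \emph{cleft extension} of $\Gamma$ when we are given homomorphisms $g\colon\Gamma\to\Lambda$ and $f\colon\Lambda\to\Gamma$ whose composite is the identity of $\Gamma$. Thus $\Lambda=\Gamma\oplus M$ as $\Gamma$-bimodules, where $M$ is the kernel of $f$. Write $\mathsf e$ and $\mathsf i$ for restriction along $g$ and $f$. They sit in adjoint triples $(\mathsf l,\mathsf e,\mathsf r)$ and $(\mathsf q,\mathsf i,\mathsf p)$, where
\[
\mathsf l=-\otimes_\Gamma\Lambda,\quad \mathsf r=\Hom_\Gamma(\Lambda,-),\quad \mathsf q=-\otimes_\Lambda\Gamma,\quad \mathsf p=\Hom_\Lambda(\Gamma,-).
\]
Put $\mathsf F=-\otimes_\Gamma M$ and $\mathsf F'=\Hom_\Gamma(M,-)$. The hypothesis of \cite{kostas} is that $\mathsf F$ is perfect and nilpotent, see Definition~\ref{def:perfect}. Taking $P=\Gamma$ and $q=1$ in that definition gives the conditions considered by Chen-Lu \cite{chen_lu} for tensor rings:
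\begin{equation}\label{eq:hyp}
\begin{gathered}
\Tor_i^\Gamma(M,M^{\otimes j})=0\ \text{ for all } i,j\geq1,\qquad M^{\otimes s}=0\ \text{ for some } s,\\
\fd{}_\Gamma M<\infty,\qquad \pd M_\Gamma<\infty.
\end{gathered}
\end{equation}

Our purpose is to give a short proof of the next two results, which are Theorems~A and~B of \cite{kostas}. Here $\lambda_R\colon\mathsf K(\Mod R)\to\mathsf K(\Inj R)$ is the left adjoint of the inclusion.

\begin{thmA}
Let $\Lambda$ be a cleft extension of $\Gamma$, with both rings two-sided Noetherian and with $\mathsf F$ perfect and nilpotent. Then the solid arrows below exist as triangle functors.
\[
\begin{tikzcd}[column sep=5.5em,row sep=4.6em]
\uGproj\Gamma \arrow[r,dashed,"\underline{\mathsf i}" description] \arrow[d,hook]
& \uGproj\Lambda \arrow[r,dashed,"\underline{\mathsf e}" description] \arrow[l,bend right=20,"\mathsf q"'] \arrow[d,hook]
& \uGproj\Gamma \arrow[l,bend right=20,"\mathsf l"'] \arrow[d,hook] \\
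\Dsg(\Gamma) \arrow[r,"\mathsf i" description] \arrow[d,hook]
& \Dsg(\Lambda) \arrow[r,"\mathsf e" description] \arrow[l,bend right=20,"\Lsg\mathsf q"'] \arrow[l,dashed,bend left=20,"\Rsg\mathsf p"] \arrow[d,hook]
& \Dsg(\Gamma) \arrow[l,bend right=20,"\Lsg\mathsf l"'] \arrow[l,dashed,bend left=20,"\Rsg\mathsf r"] \arrow[d,hook] \\
\Kac(\Inj\Gamma) \arrow[r,"\lambda_\Lambda\mathsf i" description]
& \Kac(\Inj\Lambda) \arrow[r,"\lambda_\Gamma\mathsf e" description] \arrow[l,bend right=20] \arrow[l,bend left=20,"\mathsf p"]
& \Kac(\Inj\Gamma) \arrow[l,bend right=20] \arrow[l,bend left=20,"\mathsf r"]
\end{tikzcd}
\]
The dashed arrows on the left exist if $\RR\mathsf p(\Lambda)$ is a perfect complex over $\Gamma$, and those on the right exist if $\RR\mathsf r(\Gamma)$ is a perfect complex over $\Lambda$. Moreover:
\begin{itemize}
\item[(i)] In each row, two consecutive arrows in the same position compose to the identity, up to natural isomorphism.
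\item[(ii)] In each row, every arrow is left adjoint to the one directly below it.
\item[(iii)] The vertical embeddings commute with arrows in the same position.
\item[(iv)] There are endofunctors $\Lsg\mathsf F$ of $\Dsg(\Gamma)$ and $\lambda_\Gamma\mathsf F'$ of $\Kac(\Inj\Gamma)$. Under the condition for the dashed arrows on the right, the first restricts to an endofunctor $\underline{\mathsf F}$ of $\uGproj\Gamma$.
\end{itemize}
\end{thmA}

The conditions for the dashed arrows are those of \cite[Corollary 7.10]{kostas}. They hold exactly when $\RR\mathsf p$, respectively $\RR\mathsf r$, induces a functor of singularity categories, see Proposition~\ref{prop:middle}.

\begin{thmB}
In the situation of Theorem~A:
\begin{itemize}
\item[(i)] One of the rings $\Gamma$, $\Lambda$ is Iwanaga-Gorenstein precisely when the other is.
\item[(ii)] The functor $\mathsf e\colon\Dsg(\Lambda)\to\Dsg(\Gamma)$ is an equivalence if and only if $\Lsg\mathsf F=0$.
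\item[(iii)] The functor $\lambda_\Gamma\mathsf e\colon\Kac(\Inj\Lambda)\to\Kac(\Inj\Gamma)$ is an equivalence if and only if $\lambda_\Gamma\mathsf F'=0$.
\end{itemize}
\end{thmB}
\[
* \ \ * \ \ *
\]

The original proof works with objects of an abelian category. It replaces them by syzygies acyclic for all powers of $\mathsf F$, and runs a separate dimension shifting argument for each conclusion. It also needs a dual theory of coperfect functors, the vanishing of the high derived functors of $\mathsf q$ from \cite{kostas_psaroudakis} together with its dual, and the calculus of syzygies and cosyzygies of unbounded complexes from \cite{OPS}.

None of this is needed here. The Tor condition and nilpotence serve to make the derived functor $\LL\mathsf F$ nilpotent. Taking cones of the counit $\LL\mathsf l\,\mathsf e\to\Id$ then builds any bounded complex from induced ones in finitely many steps (Lemma~\ref{lem:key}). Each part of Theorem~B follows in a few lines. So does the finiteness of the projective dimension of $\Gamma$ over $\Lambda$ on both sides, after which Theorem~A concerns one ring homomorphism at a time. For the bottom row we estimate no injective dimensions. We use instead that $\lambda_R$ never changes cohomology, and that adjunctions extend from compact objects.

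The ideas have precedents. Lemma~\ref{lem:key} is a derived form of the short exact sequences attached to a cleft extension by Beligiannis \cite{beligiannis} and used in \cite{GPS,kostas}; its construction is the usual Adams tower. For finite dimensional algebras, the relative bar resolution plays a similar role in Qin's work \cite{qin}, under the stronger assumption of finite projective dimension as a bimodule; see also \cite{QXZZ}. Minamoto-Yamaura \cite{minamoto_yamaura} used derived tensor powers to compute homological dimensions over trivial extensions. Propositions~\ref{prop:middle}, \ref{prop:top} and~\ref{prop:bottom} are due to \cite{OPS} for Noetherian algebras, and we prove them in the generality required. Our proofs of the first two are close to theirs, while the third uses an argument of Balmer-Dell'Ambrogio-Sanders \cite[Lemma 2.6]{BDS}. For later work on cleft extensions in other directions, see \cite{karakikes,LMY,qin2}.

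No result of \cite{kostas}, \cite{kostas_psaroudakis} or \cite{OPS} is used. Beyond standard homological algebra, the proofs of Theorems~A and~B rely only on the two embeddings displayed at the outset and on Brown representability, as stated in Facts~\ref{fact:buchweitz}, \ref{fact:krause} and~\ref{fact:brown}.

\begin{outline}
Section~2 contains the main lemma. In Section~3 we apply it to rings and prove Theorem~B(i), along with its version for abelian categories. Sections~4, 5 and~6 construct the middle, top and bottom rows of Theorem~A. Theorem~B(ii) is proved in Section~4 and Theorem~B(iii) in Section~6.
\end{outline}

\begin{connot}
Modules are right modules unless we say otherwise. We write $\Mod R$ for all modules and $\smod R$ for the finitely generated ones. Tensor powers of $M$ are taken over $\Gamma$. A complex over a ring is perfect if it is quasi-isomorphic to a bounded complex of finitely generated projectives. A two-sided Noetherian ring is Iwanaga-Gorenstein if it has finite injective dimension over itself on both sides.
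\end{connot}

\section{Cleft extensions of abelian categories}

We shall apply the main lemma to left and to right modules, both arbitrary and finitely generated. It is therefore convenient to state it for abelian categories.

\subsection{Perfect endofunctors}
Let $\mathcal A$ and $\mathcal B$ be abelian categories with enough projectives. Following \cite{beligiannis}, a \emph{cleft extension} consists of a faithful exact functor $\mathsf e\colon\mathcal A\to\mathcal B$, a left adjoint $\mathsf l$ of $\mathsf e$, and a functor $\mathsf i\colon\mathcal B\to\mathcal A$ with $\mathsf{ei}\simeq\Id$. Let $\eta$ be the unit and $\varepsilon$ the counit of $(\mathsf l,\mathsf e)$. The identity $\mathsf e(\varepsilon)\circ\eta_{\mathsf e}=1$, evaluated on the image of $\mathsf i$, shows that $\eta$ has a natural retraction. Hence $\mathsf{el}\simeq\Id\oplus\mathsf F$ for a right exact endofunctor $\mathsf F$ of $\mathcal B$, and $\eta$ is the inclusion of the first summand. For rings, this is the functor $\mathsf F$ of the Introduction.

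\begin{defn}[{\cite[Definition 3.1]{kostas}}]\label{def:perfect}
The functor $\mathsf F$ is \emph{perfect} if
\begin{itemize}
\item[(a)] $\LL_i(\mathsf F^j)(\mathsf FP)=0$ for all $i,j\geq1$ and all projective $P$;
\item[(b)] there is $n$ such that $\LL_p(\mathsf F^q)=0$ whenever $p,q\geq1$ and $p+q>n$;
\item[(c)] $\pd\mathsf FP<\infty$ for all projective $P$.
\end{itemize}
It is \emph{nilpotent} if $\mathsf F^s=0$ for some $s\geq1$.
\end{defn}

We work with the following consequences, to which we refer jointly as (N).
\begin{itemize}
\item[(N1)] There is $d\geq0$ with $\LL_i\mathsf F=0$ for $i>d$. In particular $\LL\mathsf F$ acts on $\Db(\mathcal B)$.
\item[(N2)] There is $s\geq1$ with $(\LL\mathsf F)^s=0$ on $\Db(\mathcal B)$.
\item[(N3)] $\pd\mathsf FP<\infty$ for all projective $P$.
\end{itemize}

\begin{lem}\label{lem:N}
A perfect and nilpotent functor satisfies \textnormal{(N)}.
\end{lem}
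\begin{proof}
Only (N2) needs an argument. By (a), $\mathsf F$ sends projectives to $\mathsf F^j$-acyclic objects, so $\LL(\mathsf F^j)\circ\LL\mathsf F\simeq\LL(\mathsf F^{j+1})$. By induction, $(\LL\mathsf F)^s\simeq\LL(\mathsf F^s)=0$.
\end{proof}

\subsection{The main lemma}
Assume (N). As $\mathsf e$ is exact, $\mathsf l$ preserves projectives and $(\LL\mathsf l,\mathsf e)$ is an adjoint pair on bounded above derived categories. Computing on complexes of projectives, we see that its unit is the inclusion
\begin{equation}\label{eq:unit}
\eta\colon\Id\longrightarrow\mathsf e\,\LL\mathsf l\simeq\Id\oplus\LL\mathsf F.
\end{equation}
Since $\mathsf e$ is faithful and exact, it detects the vanishing of cohomology. So $\LL_i\mathsf l=0$ for $i>d$, and the adjunction restricts to bounded derived categories.

\begin{lem}\label{lem:key}
Assume \textnormal{(N)}. Every $X\in\Db(\mathcal A)$ is an iterated extension of the objects
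\[
\LL\mathsf l(C_0),\ \dots,\ \LL\mathsf l(C_{s-1}),\qquad\text{where } C_j=(\LL\mathsf F)^j(\mathsf eX)[j].
\]
\end{lem}
\begin{proof}
Put $X_0=X$ and define $X_{j+1}$ by a triangle
\[
\LL\mathsf l(\mathsf eX_j)\xrightarrow{\ \varepsilon\ }X_j\longrightarrow X_{j+1}\longrightarrow\LL\mathsf l(\mathsf eX_j)[1].
\]
The composite $\mathsf e(\varepsilon)\circ\eta$ is the identity of $\mathsf eX_j$. The octahedral axiom and \eqref{eq:unit} therefore give
\[
\mathsf eX_{j+1}\cong\cone(\mathsf e\varepsilon)\cong\cone(\eta)[1]\cong\LL\mathsf F(\mathsf eX_j)[1].
\]
Thus $\mathsf eX_j\cong C_j$ for all $j$. In particular $\mathsf eX_s=0$, and so $X_s=0$.
\end{proof}

\begin{cor}\label{cor:dim}
Assume \textnormal{(N)} and let $Y\in\mathcal A$.
\begin{itemize}
\item[(i)] If $\pd\mathsf eY<\infty$, then $\pd Y<\infty$.
\item[(ii)] $\id\mathsf eY-d\leq\id Y\leq\id\mathsf eY+(s-1)(d+1)$.
\end{itemize}
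\end{cor}
\begin{proof}
(i) Apply Lemma~\ref{lem:key} to $Y$. By (N3), every $C_j$ lies in $\Kb(\Proj\mathcal B)$. Hence every $\LL\mathsf l(C_j)$ lies in $\Kb(\Proj\mathcal A)$, and so does $Y$.

(ii) If a complex $C$ has cohomology only in degrees $[-m,0]$ and $Z$ is an object, then $\Hom(C,Z[k])=0$ for $k>\id Z+m$. We use this on the two sides of
\[
\Hom(\LL\mathsf l(C),Y[k])\cong\Hom(C,\mathsf eY[k]).
\]
For $C\in\mathcal B$, the complex $\LL\mathsf l(C)$ has cohomology in degrees $[-d,0]$. This gives the first inequality. For $X\in\mathcal A$, the complex $C_j$ of Lemma~\ref{lem:key} has cohomology in degrees $[-j(d+1),0]$. So for $k>\id\mathsf eY+(s-1)(d+1)$ the functor $\Hom(-,Y[k])$ vanishes on each $\LL\mathsf l(C_j)$, and hence on $X$.
\end{proof}

\section{Gorenstein rings and Gorenstein categories}

We now check (N) for the module categories in Theorem~A, and draw the first consequences.

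\subsection{Gorenstein rings}
Throughout this subsection $\Gamma$ and $\Lambda$ are as in Theorem~A.

\begin{prop}\label{prop:finite}
The following hold for left modules as well as for right modules.
\begin{itemize}
\item[(i)] The $\Gamma$-module $M$ is finitely generated of finite projective dimension.
\item[(ii)] The cleft extension of module categories satisfies \textnormal{(N)}, and so does its restriction to finitely generated modules.
\item[(iii)] The $\Lambda$-module $\Gamma$ has finite projective dimension.
\end{itemize}
\end{prop}
\begin{proof}
(i) The ideal $M^s$ is a quotient of $M^{\otimes s}=0$. Each $M^j/M^{j+1}$ is finitely generated over $\Lambda$, hence over $\Lambda/M\cong\Gamma$. So $M$ is finitely generated over $\Gamma$ on both sides. Its flat and projective dimensions then agree, and are finite by \eqref{eq:hyp}.

(ii) By (i), conditions (N1) and (N3) hold on both sides. On the right, (N2) is Lemma~\ref{lem:N}. On the left, the endofunctor is $\mathsf H=M\otimes_\Gamma-$. For $Q$ projective, $\mathsf H^jQ$ is a summand of a direct sum of copies of $M^{\otimes j}$, so it is $\mathsf H$-acyclic by \eqref{eq:hyp}. Hence $\LL\mathsf H\circ\LL(\mathsf H^j)\simeq\LL(\mathsf H^{j+1})$, and $(\LL\mathsf H)^s\simeq\LL(\mathsf H^s)=0$. By (i) again, the functors of the cleft extension and their left derived functors restrict to finitely generated modules.

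(iii) Apply Corollary~\ref{cor:dim}(i) to $Y=\mathsf i(\Gamma)$, for which $\mathsf eY=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~B(i)]
By Corollary~\ref{cor:dim}(ii), $\id\Lambda_\Lambda$ is finite if and only if $\id(\Gamma\oplus M)_\Gamma$ is finite. Since $M_\Gamma$ has a finite resolution by finitely generated projectives, this happens if and only if $\id\Gamma_\Gamma$ is finite. The same argument applies on the left.
\end{proof}

\subsection{Gorenstein categories}
The categorical form of Theorem~B(i), which is \cite[Theorem 4.6]{kostas}, comes out in the same way. It is not needed later. Suppose that $\mathcal A$ and $\mathcal B$ also have enough injectives. Let $\silp$ denote the supremum of the injective dimensions of the projective objects, and define $\spli$ dually. A category is \emph{Gorenstein} if both numbers are finite. A left exact functor is \emph{coperfect} if it is perfect on the opposite category.

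\begin{prop}\label{prop:abelian}
If $\mathsf F$ satisfies \textnormal{(N)}, then
\[
\silp\mathcal B-d\leq\silp\mathcal A\leq\silp\mathcal B+(s-1)(d+1).
\]
If $\mathsf F$ is perfect and nilpotent and has a coperfect right adjoint $\mathsf F'$, then Gorensteinness of $\mathcal A$ and of $\mathcal B$ are equivalent.
\end{prop}
\begin{proof}
The counit is epic because $\mathsf e$ is faithful. So the projectives of $\mathcal A$ are the summands of the objects $\mathsf lP$ with $P$ projective. By (N3), $\mathsf{el}P\cong P\oplus\mathsf FP$ has a finite projective resolution, whence $\id P\leq\id\mathsf{el}P\leq\silp\mathcal B$. Corollary~\ref{cor:dim}(ii) for $Y=\mathsf lP$ now gives the inequalities.

If $\mathsf F$ has a right adjoint $\mathsf F'$, then $\mathsf e$ has a right adjoint $\mathsf r$ with $\mathsf{er}\simeq\Id\oplus\mathsf F'$ \cite[Remark 2.7]{beligiannis}. The opposite categories thus form a cleft extension with endofunctor $\mathsf F'$, which is nilpotent by adjunction. The inequalities for this extension compare $\spli\mathcal A$ with $\spli\mathcal B$.
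\end{proof}

\section{Singularity categories}

The two halves of the diagram in Theorem~A can be treated together. From now on, $R\to S$ is a homomorphism of two-sided Noetherian rings such that \emph{$S$ is finitely generated of finite projective dimension as a left and as a right $R$-module}. Write $\res$ for restriction, $\ind=-\otimes_RS$ and $\coind=\Hom_R(S,-)$. By Proposition~\ref{prop:finite}, both $g$ and $f$ are of this kind. The triple $(\ind,\res,\coind)$ is $(\mathsf l,\mathsf e,\mathsf r)$ for $g$ and $(\mathsf q,\mathsf i,\mathsf p)$ for $f$. The dashed arrows depend on the condition
\begin{equation}\label{eq:D}\tag{D}
W=\RR\!\Hom_R(S,R)\ \text{ is a perfect complex of $S$-modules.}
\end{equation}

\begin{prop}\label{prop:middle}
The functors $\LL\ind$ and $\res$ induce an adjoint pair $(\Lsg\ind,\res)$ between $\Dsg(R)$ and $\Dsg(S)$. The functor $\RR\coind$ induces a functor $\Rsg\coind$ of singularity categories if and only if \eqref{eq:D} holds, and it is then right adjoint to $\res$.
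\end{prop}
\begin{proof}
If two adjoint triangle functors preserve bounded complexes of finitely generated modules and perfect complexes, then they descend to the Verdier quotients together with their unit and counit. This applies to $(\LL\ind,\res)$ by our assumption on $S$.

Condition \eqref{eq:D} says that $\RR\coind$ preserves perfect complexes, so it is necessary. Assume it holds. It remains to see that, for $X\in\smod R$, the $S$-modules $\Ext^n_R(S,X)$ are finitely generated and almost all zero. They vanish for $n>\pd S_R$. An exact sequence $0\to X'\to P\to X\to0$ in $\smod R$ with $P$ projective gives an exact sequence
\[
\Ext_R^n(S,P)\longrightarrow\Ext^n_R(S,X)\longrightarrow\Ext_R^{n+1}(S,X').
\]
The first term is finitely generated by \eqref{eq:D}, and we conclude by descending induction on $n$.
\end{proof}

Being a summand of $\mathsf e\,\LL\mathsf l$, the functor $\LL\mathsf F$ also descends to an endofunctor $\Lsg\mathsf F$ of $\Dsg(\Gamma)$.

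\begin{proof}[Proof of Theorem~B(ii)]
By \eqref{eq:unit}, the unit of $(\Lsg\mathsf l,\mathsf e)$ is the inclusion $\Id\to\Id\oplus\Lsg\mathsf F$. So $\Lsg\mathsf F=0$ if and only if $\Lsg\mathsf l$ is fully faithful. In that case the essential image of $\Lsg\mathsf l$ is closed under extensions, and it is all of $\Dsg(\Lambda)$ by Lemma~\ref{lem:key}. Finally, $\Lsg\mathsf l$ is an equivalence if and only if its adjoint $\mathsf e$ is.
\end{proof}

\section{Gorenstein projective modules}

We obtain the top row by restricting the middle one. An acyclic complex $T$ of finitely generated projective $R$-modules is \emph{totally acyclic} if $\Hom_R(T,R)$ is acyclic. The cocycles of such complexes are the finitely generated \emph{Gorenstein projective} modules. They are closed under finite direct sums and direct summands.

\begin{fact}[{\cite{buchweitz}, \cite[Theorem 3.1]{BJO}}]\label{fact:buchweitz}
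Regarding a module as a complex in degree zero defines a fully faithful triangle functor $\uGproj R\to\Dsg(R)$.
\end{fact}

We identify $\uGproj R$ with its essential image. Since $X\cong(\Omega^mX)[m]$ in $\Dsg(R)$, this image contains every $X\in\smod R$ that has a Gorenstein projective syzygy.

\begin{lem}\label{lem:acyclic}
Let $T$ be a totally acyclic complex and $I$ an acyclic complex of injectives. Let $N$ be a finitely generated module of finite projective dimension, on the appropriate side. Then $T\otimes_RN$, $\Hom_R(T,N)$ and $\Hom_R(N,I)$ are acyclic.
\end{lem}
\begin{proof}
Each complex is an exact functor of $N$ and is acyclic for $N=R$. Use induction on $\pd N$.
\end{proof}

\begin{prop}\label{prop:top}
\leavevmode
\begin{itemize}
\item[(i)] If $X\in\smod R$ is Gorenstein projective, then $\LL\ind(X)\cong\ind(X)$, and this module is Gorenstein projective.
\item[(ii)] If \eqref{eq:D} holds and $Z\in\smod S$ is Gorenstein projective, then $\res(Z)$ has a Gorenstein projective syzygy.
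\end{itemize}
Hence $\Lsg\ind$, and under \eqref{eq:D} also $\res$, restrict to the stable categories of Gorenstein projective modules.
\end{prop}
\begin{proof}
(i) Write $X=\mathsf{coker}(T^{-1}\to T^0)$ with $T$ totally acyclic. By Lemma~\ref{lem:acyclic}, the complexes $T\otimes_RS$ and $\Hom_S(T\otimes_RS,S)\cong\Hom_R(T,S)$ are acyclic. So $T\otimes_RS$ is totally acyclic. As $T^{\leq0}$ is a projective resolution of $X$, both claims follow.

(ii) Choose $m\geq\pd S_R$ such that $W$ is represented by a bounded complex of finitely generated projectives in degrees $\leq m$. Let $T$ be a totally acyclic complex over $S$ with cocycles $Z^n$, where $Z^0=Z$. Fix a resolution of each $Z^n$ by finitely generated projective $R$-modules. The horseshoe lemma, applied to $0\to Z^n\to T^n\to Z^{n+1}\to0$, gives exact sequences in $\smod R$
\[
0\longrightarrow\Omega^mZ^n\longrightarrow Q^n\longrightarrow\Omega^mZ^{n+1}\longrightarrow0.
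\]
Here $Q^n$ is an $m$-th syzygy of $T^n$, so it is projective. Moreover,
\[
\Ext_R^1(\Omega^mZ^n,R)\cong\Ext_R^{m+1}(Z^n,R)\cong\Hom_{\mathsf D(S)}(Z^n,W[m+1])=0,
\]
because $W[m+1]$ is built from projectives in negative degrees and $\Ext_S^{k}(Z^n,S)=0$ for $k\geq1$. The sequences therefore splice to a totally acyclic complex, and $\Omega^mZ$ is Gorenstein projective.
\end{proof}

\begin{cor}\label{cor:loop}
If \eqref{eq:D} holds for $g$, then $\Lsg\mathsf F$ restricts to $\uGproj\Gamma$.
\end{cor}
\begin{proof}
Let $X$ be Gorenstein projective. By \eqref{eq:unit} and Proposition~\ref{prop:top}, $\LL\mathsf F(X)\cong\mathsf F(X)$ is a summand of $\mathsf{el}(X)$, which has a Gorenstein projective syzygy. Hence so has $\mathsf F(X)$.
\end{proof}

\section{Big singularity categories}

We obtain the bottom row by extending the middle one, and then finish the proofs of both theorems.

\subsection{Adjoint functors}
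We need two general results.

\begin{fact}[{\cite[Lemma 2.1, Corollaries 4.3 and 5.4]{krause}, \cite{neeman_inj}}]\label{fact:krause}
For a Noetherian ring $R$, the inclusions
\[
\Kac(\Inj R)\subseteq\mathsf K(\Inj R)\subseteq\mathsf K(\Mod R)
\]
have left adjoints $\mathsf L_R$ and $\lambda_R$. On bounded complexes of finitely generated modules, $\sigma_R=\mathsf L_R\lambda_R$ induces a fully faithful triangle functor $\iota\colon\Dsg(R)\to\Kac(\Inj R)$. The target is compactly generated, and the image of $\iota$ is a class of compact generators.
\end{fact}

\begin{fact}[{\cite[Theorem 8.6.1]{neeman}}]\label{fact:brown}
A product-preserving triangle functor on a compactly generated triangulated category has a left adjoint.
\end{fact}

For an injective module $E$ and any complex $X$ we have
\[
\Hom_R(\mathsf H^n(\lambda_RX),E)\cong\Hom_{\mathsf K}(\lambda_RX,E[-n])\cong\Hom_{\mathsf K}(X,E[-n])\cong\Hom_R(\mathsf H^n(X),E).
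\]
Taking for $E$ a cogenerator, we see that \emph{$\lambda_R$ preserves acyclicity}.

\begin{prop}\label{prop:bottom}
There is an adjoint triple $(\mathsf U,\lambda_R\res,\coind)$ between $\Kac(\Inj R)$ and $\Kac(\Inj S)$. It satisfies $\mathsf U\,\iota\simeq\iota\,\Lsg\ind$ and $\lambda_R\res\,\iota\simeq\iota\,\res$. If \eqref{eq:D} holds, then also $\coind\,\iota\simeq\iota\,\Rsg\coind$.
\end{prop}
\begin{proof}
The functor $\mathsf E=\lambda_R\res$ preserves acyclicity, as just observed. The functor $\coind$ preserves injectives, and it preserves acyclic complexes of injectives by Lemma~\ref{lem:acyclic}. Thus $(\mathsf E,\coind)$ is an adjoint pair between the big singularity categories. Both $\mathsf E\sigma_S$ and $\sigma_R\res$ are left adjoint to $\coind\colon\Kac(\Inj R)\to\mathsf K(\Mod S)$, so they are isomorphic. This gives $\mathsf E\iota\simeq\iota\,\res$.

For $X\in\Dsg(R)$, the unit of $(\Lsg\ind,\res)$ now yields a morphism $\iota X\to\mathsf E\iota\,\Lsg\ind X$, and with it a natural map
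\begin{equation}\label{eq:partial}
\Hom(\iota\,\Lsg\ind X,J)\longrightarrow\Hom(\iota X,\mathsf EJ),\qquad J\in\Kac(\Inj S).
\end{equation}
It is bijective for $J$ in the image of $\iota$, by Proposition~\ref{prop:middle}. Both sides are homological in $J$. They preserve coproducts, because $\iota$ takes compact values and $\mathsf E$ is a left adjoint. Hence \eqref{eq:partial} is bijective for all $J$. Its left side preserves products in $J$, and the objects $\iota X$ generate, so $\mathsf E$ preserves products. By Fact~\ref{fact:brown} it has a left adjoint $\mathsf U$. Yoneda's lemma and \eqref{eq:partial} give $\mathsf U\iota\simeq\iota\,\Lsg\ind$.

Assume \eqref{eq:D}. For $X\in\Dsg(R)$ and $Y\in\Dsg(S)$ there are natural bijections
\[
\Hom(\iota Y,\iota\,\Rsg\coind X)\cong\Hom(\res Y,X)\cong\Hom(\mathsf E\iota Y,\iota X)\cong\Hom(\iota Y,\coind\,\iota X).
\]
By Yoneda's lemma they come from a natural morphism $\iota\,\Rsg\coind X\to\coind\,\iota X$. It is invertible since the objects $\iota Y$ generate.
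\end{proof}

\begin{proof}[Proof of Theorem~A]
Apply Propositions~\ref{prop:middle}, \ref{prop:top} and~\ref{prop:bottom} to $f$ and to $g$. This gives all the arrows, the commutativity in (iii), and the adjunctions in (ii) for the two lower rows. The adjunctions in the top row follow by restriction to full subcategories.

On modules we have $\mathsf{ei}\simeq\Id$ and $\mathsf{pr}\simeq\Id$. The first isomorphism passes to the middle row and the second to the bottom row, as these functors are applied termwise. The other composites in those rows are obtained by taking adjoints, and the composites in the top row are restrictions. This proves (i).

For (iv), note that $\mathsf{er}\simeq\Id\oplus\mathsf F'$ on modules. On $\Kac(\Inj\Gamma)$ we thus have
\begin{equation}\label{eq:counit}
\lambda_\Gamma\mathsf e\,\mathsf r\simeq\Id\oplus\lambda_\Gamma\mathsf F',
\end{equation}
so $\lambda_\Gamma\mathsf F'$ is an endofunctor of this category. The functor $\Lsg\mathsf F$ was constructed in Section~4, and $\underline{\mathsf F}$ in Corollary~\ref{cor:loop}.
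\end{proof}

\subsection{An equivalence of big singularity categories}
One more application of the main lemma completes Theorem~B.

\begin{proof}[Proof of Theorem~B(iii)]
The counit of $(\lambda_\Gamma\mathsf e,\mathsf r)$ is induced by evaluation at $1\in\Lambda$, so it is the projection onto the first summand in \eqref{eq:counit}. It is therefore invertible if and only if $\lambda_\Gamma\mathsf F'=0$. This proves that the condition is necessary.

Next, $\lambda_\Gamma\mathsf e$ kills no nonzero object. Indeed, suppose $\lambda_\Gamma\mathsf e(J)=0$. By \eqref{eq:partial}, $\Hom(\iota\,\Lsg\mathsf l(X),J)=0$ for all $X\in\Dsg(\Gamma)$. By Lemma~\ref{lem:key}, $\Hom(\iota Y,J)=0$ for all $Y\in\Dsg(\Lambda)$, and so $J=0$.

If the counit is invertible, the triangle identity shows that $\lambda_\Gamma\mathsf e$ inverts the unit, and thus kills its cone. Hence the unit is invertible too, and $\lambda_\Gamma\mathsf e$ is an equivalence.
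\end{proof}

\begin{rem}
The conditions in parts (ii) and (iii) of Theorem~B are equivalent to each other, as noted for Artin algebras in \cite[Remark 8.14]{kostas}. If $\lambda_\Gamma\mathsf e$ is an equivalence, then so is its left adjoint. Its restriction $\Lsg\mathsf l$ is then fully faithful, that is, $\Lsg\mathsf F=0$. Conversely, if $\mathsf e$ is a singular equivalence, then $\lambda_\Gamma\mathsf e$ preserves coproducts and restricts to an equivalence between triangulated subcategories of compact generators. It is then an equivalence by the usual d\'evissage.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BDS} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Grothendieck-Neeman duality and the Wirthm\"uller isomorphism}, Compos. Math. \textbf{152} (2016), 1740--1776.

\bibitem{beligiannis} A.~Beligiannis, \emph{Cleft extensions of abelian categories and applications to ring theory}, Comm. Algebra \textbf{28} (2000), 4503--4546.

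\bibitem{BJO} P.~A.~Bergh, D.~A.~Jorgensen and S.~Oppermann, \emph{The Gorenstein defect category}, Q. J. Math. \textbf{66} (2015), 459--471.

\bibitem{buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{chen_lu} X.-W.~Chen and M.~Lu, \emph{Gorenstein homological properties of tensor rings}, Nagoya Math. J. \textbf{237} (2020), 188--208.

\bibitem{GPS} E.~L.~Green, C.~Psaroudakis and \O.~Solberg, \emph{Reduction techniques for the finitistic dimension}, Trans. Amer. Math. Soc. \textbf{374} (2021), 6839--6879.

\bibitem{karakikes} M.~Karakikes, \emph{Equivariant cleft extensions and singular equivalences}, arXiv:2606.25560.

\bibitem{kostas} P.~Kostas, \emph{Cleft extensions of rings and singularity categories}, arXiv:2409.07919.

\bibitem{kostas_psaroudakis} P.~Kostas and C.~Psaroudakis, \emph{Injective generation for graded rings}, arXiv:2407.19574.

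\bibitem{krause} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{LMY} L.~Liang, Y.~Ma and G.~Yang, \emph{Homological invariant properties under cleft extensions}, arXiv:2506.02691.

\bibitem{minamoto_yamaura} H.~Minamoto and K.~Yamaura, \emph{Homological dimension formulas for trivial extension algebras}, arXiv:1710.01469.

\bibitem{neeman} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton Univ. Press, 2001.

\bibitem{neeman_inj} A.~Neeman, \emph{The homotopy category of injectives}, Algebra Number Theory \textbf{8} (2014), 429--456.

\bibitem{OPS} S.~Oppermann, C.~Psaroudakis and T.~Stai, \emph{Change of rings and singularity categories}, Adv. Math. \textbf{350} (2019), 190--241.

\bibitem{orlov} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

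\bibitem{qin} Y.~Qin, \emph{Singular equivalences induced by ring extensions}, arXiv:2403.12412.

\bibitem{qin2} Y.~Qin, \emph{Gorenstein projective objects over cleft extensions}, arXiv:2507.09109.

\bibitem{QXZZ} Y.~Qin, X.~Xu, J.~Zhang and G.~Zhou, \emph{Categorical properties and homological conjectures for bounded extensions of algebras}, arXiv:2407.21480.

\end{thebibliography}

\end{document}
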